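\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\unm}{\tfrac{1}{2}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ricci}{\operatorname{Ric}}
\newcommand{\ricci}{\operatorname{Rc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Gr}{\operatorname{Gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

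\title{On Einstein torus bundles over K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Einstein metrics on principal torus bundles for which the fibers are totally geodesic and the base is K\"ahler.  Wang and Ziller constructed such a metric on every bundle with finite fundamental group over a product of Fano K\"ahler--Einstein manifolds, provided that the Euler class is a combination of the first Chern classes of the factors.  We prove that their metric is the only one, up to scaling and automorphisms, for tori of any dimension and without assuming that the base metric is a product.  We also show that their conditions are necessary as soon as each irreducible factor of the base is homogeneous, or has complex dimension at most two, or has second Betti number at most two.  As an application, a homogeneous torus bundle over a compact Hermitian symmetric space has exactly one invariant Einstein metric up to scaling if the horizontal isotropy summands remain irreducible and pairwise inequivalent.
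\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the few general ways of producing compact Einstein manifolds which are neither K\"ahler nor homogeneous is to put a torus bundle on top of a K\"ahler manifold.  The first examples are the circle bundles of Kobayashi \cite{Kby} over Fano K\"ahler--Einstein manifolds, known today as regular Sasaki--Einstein manifolds.  Wang and Ziller \cite{WngZll} extended the construction to principal bundles $P\longrightarrow M_1\times\dots\times M_m$ with fiber a torus $T$ of any dimension, where each $M_i$ is a Fano K\"ahler--Einstein manifold and the Euler class has the form
\begin{equation}\label{span}
e=\sum_{i=1}^m 2\pi c_1(M_i)\otimes b_i, \qquad b_i\in\tg.
\end{equation}
They proved that $P$ carries an Einstein metric whenever the $b_i$ span the Lie algebra $\tg$ of $T$.  Among their examples are infinitely many Einstein metrics on $S^2\times S^3$ lying in different components of the moduli space.

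A $T$-invariant metric on $P$ will be said to be of {\it K\"ahler type} if the orbits are totally geodesic and the quotient metric is K\"ahler.  Two questions arise at once: how many Einstein metrics of K\"ahler type does a Wang--Ziller bundle carry, and are there any on other bundles?  For circle bundles, both are already addressed in \cite{WngZll} (see also the survey \cite{Wng}).  For tori of higher dimension, existence comes from a degree argument, which does not count the solutions.  The Ricci flow on these bundles has been studied in \cite{LuWng}, and a precompactness theorem for homogeneous Einstein metrics on torus bundles over a fixed base has recently been obtained in \cite{KrsWlfZar}.  We are not aware of an earlier answer to either question for general tori.

We set up the equations in Section \ref{pre}.  In Section \ref{alg}, we treat the algebraic system solved by Wang and Ziller.  Its solutions are the critical points of a function which is strictly convex on an orthant containing all of them, so there is exactly one.  The same estimate shows that the solution depends analytically on the bundle.

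The base of an arbitrary Einstein metric of K\"ahler type is studied in Section \ref{base}.  It is a Fano manifold with constant scalar curvature, and this makes the metric split along any holomorphic product decomposition.  We then prove that the curvature of the bundle is parallel on each irreducible factor, under any one of four hypotheses.  These results are put together in Section \ref{main}, where we obtain in particular the following (see Theorem \ref{thm}):

\begin{quote}
The Wang--Ziller metric is, up to scaling and automorphisms, the only Einstein metric of K\"ahler type on its bundle.  Over a product of flag manifolds, del Pezzo surfaces and Fano manifolds with $b_2\leq 2$, no other torus bundle with finite fundamental group carries such a metric.
\end{quote}

The first question is thus answered in full.  Our answer to the second is not complete: we do not treat irreducible non-homogeneous factors with $\dim_\CC\geq 3$ and $b_2\geq 3$ on which the Euler class fails to be a multiple of $c_1$.

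Finally, we give in Section \ref{hom} an application to homogeneous spaces.  It confirms, with the best possible bound and for one infinite class of spaces, the finiteness of invariant Einstein metrics asked for in \cite{BhmWngZll} (see \cite{BttFrd} for recent progress on that problem).

\section{Preliminaries}\label{pre}

All manifolds are assumed to be connected.  Throughout the paper, $\pi:P\longrightarrow B$ is a principal bundle over a compact complex manifold $B$, with fiber a torus $T$ of dimension $r\geq 1$.

\subsection{Connection metrics}\label{conn} (See \cite[Chapter 9]{Bss} for further information).
The $T$-invariant metrics on $P$ with totally geodesic orbits are precisely those of the form
\begin{equation}\label{metric}
g=\pi^*\check{g}+h(\theta,\theta),
\end{equation}
where $\check{g}$ is a metric on $B$, $\theta$ is a principal connection and $h$ is an inner product on $\tg$.  The curvature $F=d\theta$ is a closed $\tg$-valued $2$-form on $B$, and we call $e=[F]\in H^2(B,\RR)\otimes\tg$ the {\it Euler class} of $P$.

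\begin{definition}
The metric \eqref{metric} is of {\it K\"ahler type} if $\check{g}$ is K\"ahler with respect to the complex structure $J$ of $B$.
\end{definition}

Let $F^1,\dots,F^r$ be the components of $F$ in an $h$-orthonormal basis of $\tg$.  By the O'Neill formulas, $\ricci(g)=\lambda g$ if and only if
\begin{gather}
\delta F^a=0, \qquad a=1,\dots,r, \label{E1} \\
\la F^a,F^b\ra=2\lambda\,\delta_{ab}, \qquad a,b=1,\dots,r, \label{E2} \\
\ricci(\check{g})(X,Y)=\lambda\,\check{g}(X,Y)+\unm\sum_a\la\iota_XF^a,\iota_YF^a\ra, \qquad X,Y\in TB. \label{E3}
\end{gather}
The inner product on $2$-forms is normalized so that a K\"ahler form has squared norm equal to the complex dimension.  If $e\ne 0$, then $\lambda>0$ by \eqref{E2}, and we always rescale to get $\lambda=1$.

Suppose that $g$ is of K\"ahler type and $\ricci(g)=g$.  It follows from \eqref{E3} that $\ricci(\check{g})\geq\check{g}$, so $B$ is Fano.  Hence $B$ is simply connected and all its harmonic $2$-forms are of type $(1,1)$.  Moreover, $\pi_1(P)$ is finite by the theorem of Myers.  Nothing is therefore lost in assuming from now on that
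\begin{equation}\label{standing}
\mbox{$B$ is Fano and $\pi_1(P)$ is finite.}
\end{equation}
By the homotopy sequence of the bundle, the second condition means that $e$, viewed as a linear map $H_2(B,\RR)\longrightarrow\tg$, is onto.

We write $B=M_1\times\dots\times M_m$, where each $M_i$ is {\it irreducible}, that is, not biholomorphic to a product of two manifolds of positive dimension, and we set $n_i:=\dim_\CC M_i$.  Each $M_i$ is Fano, and $e=e_1+\dots+e_m$ with $e_i\in H^2(M_i,\RR)\otimes\tg$.

A real $(1,1)$-form $\eta$ on a K\"ahler manifold $(M,\check{g})$ will be identified with the symmetric endomorphism commuting with $J$, also denoted by $\eta$, such that $\eta(X,Y)=\check{g}(J\eta X,Y)$.  In this way, the K\"ahler form corresponds to $I$ and the Ricci form $\rho$ to the Ricci operator $\Ricci$.  Equation \eqref{E3} becomes
\begin{equation}\label{E3op}
\Ricci=I+\unm\sum_a(F^a)^2.
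\end{equation}
Recall that on a compact K\"ahler manifold, a harmonic $(1,1)$-form has constant trace, and that $\rho$ is harmonic if and only if the scalar curvature is constant.

\subsection{Constant scalar curvature K\"ahler metrics}\label{csck}
Let $(M,\omega_0)$ be a compact K\"ahler manifold.  For a K\"ahler form $\omega_\varphi=\omega_0+i\partial\bar\partial\varphi$, we denote by $\mu_\varphi$ its volume form normalized to have total mass one, and by $S_\varphi$ its scalar curvature, with mean $\overline{S}$.  The Mabuchi functional $\nu$ and the Aubin functional $\mathcal{J}$ are the functions of $\omega_\varphi$ which vanish at $\omega_0$ and satisfy
\begin{equation}\label{func}
d\nu(\dot\varphi)=-\int_M\dot\varphi\,(S_\varphi-\overline{S})\,\mu_\varphi, \qquad d\mathcal{J}(\dot\varphi)=\int_M\dot\varphi\,(\mu_0-\mu_\varphi).
\end{equation}
One has $\mathcal{J}\geq 0$.  Let $\Aut_0(M)$ be the identity component of the group of biholomorphisms of $M$.

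\begin{theorem}\label{CC}
Let $(M,\omega_0)$ be a compact simply connected K\"ahler manifold.
\begin{itemize}
\item[(i)] \cite{BrmDrvLu,ChnChn} {\rm (}see also \cite{DrvRbn}{\rm )}  The class $[\omega_0]$ contains a K\"ahler metric of constant scalar curvature if and only if $\nu$ is $\Aut_0(M)$-invariant and there are constants $\epsilon,C>0$ such that
$$
\nu(\eta)\geq\epsilon\inf_{\sigma\in\Aut_0(M)}\mathcal{J}(\sigma^*\eta)-C
$$
for every K\"ahler form $\eta\in[\omega_0]$.

\item[(ii)] \cite{BrmBrn}  Any two K\"ahler metrics of constant scalar curvature in $[\omega_0]$ differ by an element of $\Aut_0(M)$.
\end{itemize}
\end{theorem}

For K\"ahler--Einstein metrics, part (ii) is the theorem of Bando and Mabuchi \cite{BndMbc}.

\subsection{Two integrability theorems}\label{integ}
We will also need the following results.

\begin{theorem}\label{Sek}\cite{Skg}
A compact almost K\"ahler Einstein manifold with nonnegative scalar curvature is K\"ahler.
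\end{theorem}

\begin{theorem}\label{ADM}\cite{ApsDrgMrn}
A compact K\"ahler manifold whose Ricci operator has exactly two distinct eigenvalues, both constant and nonnegative, is locally the product of two K\"ahler--Einstein manifolds.
\end{theorem}

\section{The algebraic Einstein equations}\label{alg}

We assume in this section that \eqref{span} holds and that each $M_i$ is endowed with a K\"ahler metric $g_i$ such that $\ricci(g_i)=g_i$.  Its K\"ahler form $\omega_i$ represents $2\pi c_1(M_i)$, and the vectors $b_1,\dots,b_m$ span $\tg$ by \eqref{standing}.  Following \cite{WngZll}, we fix a connection with curvature $F=\sum\omega_i\otimes b_i$ and consider the metrics \eqref{metric} with
\begin{equation}\label{ansatz}
\check{g}=x_1g_1+\dots+x_mg_m, \qquad x_i>0.
\end{equation}
Since $F$ is parallel, \eqref{E1} is automatic.  Equations \eqref{E2} and \eqref{E3op} read
\begin{equation}\label{sys}
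h^{-1}=\unm\sum_i\frac{n_i}{x_i^2}\,b_i\otimes b_i, \qquad \frac{1}{x_i}=1+\frac{h(b_i,b_i)}{2x_i^2}, \quad i=1,\dots,m,
\end{equation}
where $h^{-1}\in S^2\tg$ is the inner product on $\tg^*$ dual to $h$.

The first equation determines $h$, and so it can be eliminated.  For $t\in\RR^m$, we put
$$
x_i=e^{-t_i/2}, \qquad A(t):=\sum_in_ie^{t_i}\,b_i\otimes b_i, \qquad v_i(t):=\sqrt{n_i}\,e^{t_i/2}\,b_i.
$$
Then $A(t)$ is positive definite and $h=2A(t)^{-1}$.  Let $\Pi(t)$ be the Gram matrix of $v_1,\dots,v_m$ with respect to the inner product $A(t)^{-1}$.  As $\sum v_i\otimes v_i=A(t)$, the matrix $\Pi(t)$ is an orthogonal projection of $\RR^m$ of rank $r$.  Its diagonal entries $\ell_i(t):=\Pi_{ii}(t)$ therefore satisfy
\begin{equation}\label{ell}
0\leq\ell_i\leq 1, \qquad \sum_{j\ne i}\Pi_{ij}^2=\ell_i(1-\ell_i),
\end{equation}
and $\ell_i=0$ if and only if $b_i=0$.  Since $\ell_i=n_ih(b_i,b_i)/(2x_i^2)$, system \eqref{sys} is equivalent to
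\begin{equation}\label{sys2}
n_i\left(e^{t_i/2}-1\right)=\ell_i(t), \qquad i=1,\dots,m.
\end{equation}

Consider now the function
\begin{equation}\label{Psi}
\Psi(t):=\sum_in_i\left(2e^{t_i/2}-t_i\right)-\log\det A(t),
\end{equation}
where the determinant is taken in any fixed basis of $\tg$.  The use of $\log\det A$ to bring a family of vectors into a balanced position is classical in convex geometry (see \cite{Lws,Brt}).  This function is convex and enters \eqref{Psi} with the unfavorable sign, but the next lemma shows that it is dominated on the relevant region.

\begin{lemma}\label{hess}
The critical points of $\Psi$ are the solutions to \eqref{sys2}.  Moreover, for all $t,\xi\in\RR^m$,
\begin{equation}\label{hessineq}
\Hess_t\Psi(\xi,\xi)\geq\sum_i\left(\unm n_ie^{t_i/2}-2\ell_i(1-\ell_i)\right)\xi_i^2\geq\unm\sum_i\left(n_ie^{t_i/2}-1\right)\xi_i^2.
\end{equation}
\end{lemma}

\begin{proof}
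By using that $\partial_iA=v_i\otimes v_i$, we obtain
$$
\partial_i\log\det A=\ell_i, \qquad \partial_i\partial_j\log\det A=\delta_{ij}\ell_i-\Pi_{ij}^2.
$$
Thus $\partial_i\Psi=n_i(e^{t_i/2}-1)-\ell_i$, which gives the first assertion.  It follows from \eqref{ell} that
\begin{align*}
\Hess_t(\log\det A)(\xi,\xi) &= \unm\sum_{i\ne j}\Pi_{ij}^2(\xi_i-\xi_j)^2 \\
&\leq \sum_{i\ne j}\Pi_{ij}^2(\xi_i^2+\xi_j^2)=2\sum_i\ell_i(1-\ell_i)\xi_i^2.
\end{align*}
This is the first inequality in \eqref{hessineq}, and the second holds since $\ell_i(1-\ell_i)\leq\tfrac14$.
\end{proof}

\begin{proposition}\label{uniq}
System \eqref{sys} has exactly one solution $(x_1,\dots,x_m,h)$ with all $x_i>0$ and $h$ positive definite.  It satisfies
$$
\frac{n_i}{n_i+1}\leq x_i\leq 1, \qquad i=1,\dots,m.
$$
\end{proposition}

\begin{proof}
If $b_i=0$, then the $i$-th equation in \eqref{sys2} says that $t_i=0$, and $t_i$ appears in no other equation.  We can therefore assume that all the $b_i$ are nonzero, so that $\ell_i>0$ everywhere.  Any solution to \eqref{sys2} then lies in the open orthant $(0,\infty)^m$.  On this convex set, the Hessian of $\Psi$ is positive definite by \eqref{hessineq}, since $n_i\geq 1$.  Hence there is at most one solution.

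Existence is due to \cite{WngZll}, and it can also be seen as follows.  We have that $\partial_i\Psi<0$ whenever $t_i=0$, and that $\partial_i\Psi>0$ whenever $t_i=2\log 3$.  The minimum of $\Psi$ on $[0,2\log 3]^m$ is thus attained at an interior point.  Finally, \eqref{sys2} gives $x_i=n_i/(n_i+\ell_i)$, and the bounds follow from \eqref{ell}.
\end{proof}

We call the corresponding Einstein metric on $P$ the {\it Wang--Ziller metric}.

Note that $\Pi(t)$ is the orthogonal projection onto the image, under the diagonal matrix with entries $\sqrt{n_i}\,e^{t_i/2}$, of the subspace
$$
W:=\{(f(b_1),\dots,f(b_m)):f\in\tg^*\}\subset\RR^m.
$$
So \eqref{sys2} only depends on the point $W$ of the Grassmannian $\Gr_r(\RR^m)$, and it makes sense for every $W$, rational or not.

\begin{corollary}\label{analytic}
The solution $(x_1,\dots,x_m)$ is a real analytic function of $W\in\Gr_r(\RR^m)$.
\end{corollary}

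\begin{proof}
The proof of Proposition \ref{uniq} applies to any $W$.  At the solution, $n_ie^{t_i/2}=n_i+\ell_i\geq 1+\ell_i$.  The $i$-th coefficient in the middle term of \eqref{hessineq} is therefore at least $\unm(1-3\ell_i+4\ell_i^2)$, which is positive.  Thus the Hessian is nondegenerate, and the implicit function theorem applies.
\end{proof}

\section{The geometry of the base}\label{base}

We now drop assumptions \eqref{span} and \eqref{ansatz}, and show how to recover them from the Einstein equations.  The following lemma is a consequence of Theorem \ref{CC}.  Splitting results of this kind for polarized manifolds were first obtained in \cite{ApsHng}.

\begin{lemma}\label{split}
Let $M$ and $N$ be compact simply connected K\"ahler manifolds.  Then any K\"ahler metric $\omega$ of constant scalar curvature on $M\times N$ is a product metric.
\end{lemma}

\begin{proof}
Let $\omega_M$ and $\omega_N$ be the restrictions of $\omega$ to a slice $M\times\{y\}$ and a slice $\{x\}\times N$.  Since $b_1(M)=0$, the K\"unneth formula gives $[\omega]=[\omega_M+\omega_N]$, and we take $\omega_M+\omega_N$ as the reference metric.  It follows from \eqref{func} that
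$$
\nu(\eta_M+\eta_N)=\nu_M(\eta_M)+\nu_N(\eta_N), \qquad \mathcal{J}(\eta_M+\eta_N)=\mathcal{J}_M(\eta_M)+\mathcal{J}_N(\eta_N),
$$
for all K\"ahler forms $\eta_M\in[\omega_M]$ and $\eta_N\in[\omega_N]$.  Furthermore, holomorphic vector fields on a product of compact manifolds split, so $\Aut_0(M\times N)=\Aut_0(M)\times\Aut_0(N)$.

We apply Theorem \ref{CC}, (i) to the class $[\omega]$ and evaluate at the forms $\eta_M+\omega_N$.  This shows that $\nu_M$ is $\Aut_0(M)$-invariant and, since $\mathcal{J}_N\geq 0$, that
$$
\nu_M(\eta_M)\geq\epsilon\inf_{\sigma\in\Aut_0(M)}\mathcal{J}_M(\sigma^*\eta_M)-C.
$$
Hence $[\omega_M]$ contains a metric of constant scalar curvature, and so does $[\omega_N]$ by symmetry.  Their product lies in $[\omega]$.  By Theorem \ref{CC}, (ii), $\omega$ is the pull-back of this product by an element of $\Aut_0(M)\times\Aut_0(N)$, and it is therefore a product itself.
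\end{proof}

\begin{proposition}\label{reduce}
Let $g$ be a metric of K\"ahler type on $P$ with $\ricci(g)=g$.  Then
$$
\check{g}=\check{g}_1+\dots+\check{g}_m, \qquad F=F_1+\dots+F_m,
$$
where $\check{g}_i$ is a K\"ahler metric of constant scalar curvature on $M_i$ and $F_i$ is the harmonic representative of $e_i$.  On each $M_i$, the functions $\la F_i^a,F_i^b\ra$ are constant and
\begin{equation}\label{factor}
\Ricci(\check{g}_i)=I+\unm\sum_a(F_i^a)^2.
\end{equation}
\end{proposition}

\begin{proof}
By taking the trace in \eqref{E3} and using \eqref{E2}, we get that the scalar curvature of $\check{g}$ equals $\dim_\RR B+2r$.  It follows from Lemma \ref{split} and induction that $\check{g}$ is a product, and each factor then has constant scalar curvature.  The form $F$ is harmonic by \eqref{E1}, and so it coincides with the sum of the harmonic representatives of the $e_i$.  Equation \eqref{factor} is the restriction of \eqref{E3op} to $TM_i$.  Finally, \eqref{E2} says that $\sum_i\la F_i^a,F_i^b\ra$ is constant.  As the summands depend on independent variables, each of them is constant.
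\end{proof}

It remains to analyze \eqref{factor} on a single irreducible factor.  The two theorems in Section \ref{integ} combine into the following criterion.

\begin{lemma}\label{two}
Let $(M,\check{g})$ be a compact K\"ahler manifold with positive Ricci curvature.  Assume that there is a closed real $(1,1)$-form $\phi$ having exactly two distinct eigenvalues, both constant, such that $\Ricci=\alpha I+\beta\phi$ for some $\alpha,\beta\in\RR$.  Then $M$ is not irreducible.
\end{lemma}

\begin{proof}
The two eigendistributions of $\phi$ are $J$-invariant.  Since $M$ is simply connected, by the de Rham theorem it is enough to show that they are parallel.  If $\beta\ne 0$, then they are the eigendistributions of $\Ricci$, and Theorem \ref{ADM} applies.

If $\beta=0$, then $\check{g}$ is Einstein.  Let $R$ be the reflection which is $I$ on one eigendistribution and $-I$ on the other.  It is a linear combination of $I$ and $\phi$ with constant coefficients, so the orthogonal almost complex structure $JR$ has closed fundamental form.  Theorem \ref{Sek} implies that $JR$ is parallel, and hence so is $R$.
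\end{proof}

\begin{proposition}\label{parallel}
In the situation of Proposition \ref{reduce}, assume that the factor $M_i$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $e_i\in c_1(M_i)\otimes\tg$.

\item[(b)] $b_2(M_i)\leq 2$.

\item[(c)] $\dim_\CC M_i\leq 2$.

\item[(d)] $\Aut_0(M_i)$ acts transitively on $M_i$.
\end{itemize}
Then $\check{g}_i$ is K\"ahler--Einstein and $F_i=\rho_i\otimes b_i$ for some $b_i\in\tg$, where $\rho_i$ is the Ricci form of $\check{g}_i$.  In particular, {\rm (a)} holds.
\end{proposition}

\begin{proof}
We omit the index $i$ and denote by $\omega$ the K\"ahler form of $\check{g}$.  It suffices to prove that $F^a=\tau_a\omega$ for some constants $\tau_a$.  Indeed, \eqref{factor} then gives $\rho=(1+\unm|\tau|^2)\omega$, and the statement follows.

Assume first (a) or (b).  There exists a traceless harmonic $(1,1)$-form $\phi$ such that $\rho$ and all the $F^a$ lie in the span of $\omega$ and $\phi$.  This is clear under (b), as all these forms are harmonic.  Under (a), each $F^a$ is a multiple of $\rho$, and we take for $\phi$ the traceless part of $\rho$.  We can thus write
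$$
F^a=\tau_aI+\sigma_a\phi, \qquad \Ricci=\alpha I+\beta\phi,
$$
with constant coefficients.  Equation \eqref{factor} becomes
$$
\alpha I+\beta\phi=\left(1+\unm|\tau|^2\right)I+\la\tau,\sigma\ra\phi+\unm|\sigma|^2\phi^2.
$$
Suppose that $\sigma\ne 0$ and $\phi\ne 0$.  Then $\phi$ is annihilated by a quadratic polynomial with constant coefficients, so its eigenvalues are constant and there are at most two of them.  There are exactly two because $\phi$ is traceless and nonzero.  By Lemma \ref{two}, this contradicts the irreducibility of $M$.  Hence $F^a=\tau_a\omega$.

Assume now (c).  In complex dimension one we have $b_2=1$, so let $M$ be a surface.  We write $F^a=\tau_aI+\phi_a$, where the $\tau_a$ are constant and the $\phi_a$ are traceless and harmonic.  By Proposition \ref{reduce}, the functions $\la\phi_a,\phi_b\ra$ are constant.  Any linear combination of the $\phi_a$ has therefore constant norm.  On a surface, a traceless $(1,1)$-form has eigenvalues $\pm s$, with $s$ proportional to its norm, so any nonzero such combination has exactly two eigenvalues, both constant.  In particular, each $\phi_a^2$ is a constant multiple of $I$, and \eqref{factor} gives
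$$
\Ricci=\alpha I+\psi, \qquad \psi:=\sum_a\tau_a\phi_a,
$$
for some $\alpha\in\RR$.  If $\psi\ne 0$, we apply Lemma \ref{two} with $\phi=\psi$.  If $\psi=0$ and $\phi_a\ne 0$ for some $a$, we apply it with $\phi=\phi_a$ and $\beta=0$.  Either case contradicts irreducibility, and so all the $\phi_a$ vanish.

Finally, assume (d).  An irreducible homogeneous Fano manifold is a flag manifold $G/K$ of a compact simple Lie group $G$ (we refer to \cite[Chapter 8]{Bss} for the facts on flag manifolds used below).  By averaging, $[\omega]$ contains a $G$-invariant K\"ahler metric, which has constant scalar curvature.  According to Theorem \ref{CC}, (ii), we can assume after conjugating the action that $\check{g}$ itself is $G$-invariant.  The harmonic forms $\rho$ and $F^a$ are then $G$-invariant as well.

Choose positive roots adapted to the complex structure, and let $\Delta_\mg^+$ be the set of those which are not roots of $K$.  The tangent space is the sum of the real root planes $\mg_\alpha$, $\alpha\in\Delta_\mg^+$.  For a suitable area form $\varepsilon_\alpha$ on each $\mg_\alpha$, the closed invariant $2$-forms are the sums $\sum\eta_\alpha\varepsilon_\alpha$, where $\alpha\mapsto\eta_\alpha$ is a linear function vanishing on the roots of $K$.  Let $x_\alpha$, $\rho_\alpha$ and $q_\alpha\in\tg$ be the coefficients of $\omega$, $\rho$ and $F$, respectively.  We have $x_\alpha>0$ on $\Delta_\mg^+$, and \eqref{factor} says that
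$$
\frac{|q_\alpha|^2}{x_\alpha}=2(\rho_\alpha-x_\alpha), \qquad \forall\alpha\in\Delta_\mg^+.
$$
The right hand side is linear in $\alpha$.  Therefore, if $\alpha$, $\beta$ and $\alpha+\beta$ belong to $\Delta_\mg^+$, then
$$
0=\frac{|q_\alpha|^2}{x_\alpha}+\frac{|q_\beta|^2}{x_\beta}-\frac{|q_\alpha+q_\beta|^2}{x_\alpha+x_\beta}
=\frac{x_\alpha x_\beta}{x_\alpha+x_\beta}\left|\frac{q_\alpha}{x_\alpha}-\frac{q_\beta}{x_\beta}\right|^2.
$$
This implies that the function $f(\alpha):=q_\alpha/x_\alpha$ satisfies $f(\alpha+\beta)=f(\alpha)$.  The same equality holds when $\beta$ is a root of $K$, since then $x_\beta=0$ and $q_\beta=0$.  As $G$ is simple, any $\alpha\in\Delta_\mg^+$ can be joined to the highest root by adding one simple root at a time, and all the intermediate roots lie in $\Delta_\mg^+$.  Thus $f$ is constant and $F=\omega\otimes f$, which completes the proof.
\end{proof}

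\section{Einstein metrics of K\"ahler type}\label{main}

We are now in a position to prove the main result of the paper.  By an {\it automorphism} of $P$ we mean a $T$-equivariant diffeomorphism covering an element of $\Aut_0(B)$.

\begin{theorem}\label{thm}
Let $P$ be a principal torus bundle with finite fundamental group over a Fano manifold $B$ with irreducible factors $M_1,\dots,M_m$.  Assume that each factor satisfies at least one of the conditions {\rm (a)--(d)} in Proposition \ref{parallel}.
\begin{itemize}
\item[(i)] $P$ admits an Einstein metric of K\"ahler type if and only if every $M_i$ admits a K\"ahler--Einstein metric and the Euler class has the form \eqref{span}.

\item[(ii)] In that case, any Einstein metric of K\"ahler type on $P$ coincides with the Wang--Ziller metric up to scaling and an automorphism of $P$.
\end{itemize}
\end{theorem}

\begin{remark}
The bundles considered in \cite{WngZll} satisfy (a) on every irreducible factor, because the first Chern class of a product is the sum of those of its factors.  Part (ii) thus applies to all of them, with no further hypothesis.
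\end{remark}

\begin{proof}
If the two conditions in (i) hold, then the Wang--Ziller metric is an Einstein metric of K\"ahler type.  Conversely, let $g$ be any such metric, scaled so that $\ricci(g)=g$.  By Propositions \ref{reduce} and \ref{parallel},
$$
\check{g}=\sum_ix_ig_i, \qquad F=\sum_i\omega_i\otimes b_i,
$$
where $g_i$ is a K\"ahler metric on $M_i$ with $\ricci(g_i)=g_i$ and K\"ahler form $\omega_i$.  This proves (i), and it also shows that $(x_1,\dots,x_m,h)$ solves \eqref{sys}.

Let $g'$ be a second metric as above, with data $g_i'$, $x_i'$, $h'$ and $\theta'$.  The vectors $b_i$ are determined by $e$, so Proposition \ref{uniq} gives $x_i'=x_i$ and $h'=h$.  By \cite{BndMbc}, there exists $\sigma\in\Aut_0(B)$ such that $\sigma^*g_i'=g_i$ for all $i$.  Since $\sigma$ is isotopic to the identity, it lifts to an automorphism of $P$.  After pulling $g'$ back by this lift, we can assume that $\check{g}'=\check{g}$ and that $\theta'$ and $\theta$ have the same curvature.  As $B$ is simply connected, $\theta'=\theta+\pi^*du$ for some function $u:B\longrightarrow\tg$.  The gauge transformation $p\mapsto p\cdot\exp u(\pi(p))$ then pulls $g$ back to $g'$.
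\end{proof}

When the base is irreducible, condition \eqref{span} forces $r=1$, and only the examples of Kobayashi survive.

\begin{corollary}\label{irred}
Let $B$ be an irreducible Fano manifold which is homogeneous, or a surface, or has $b_2(B)\leq 2$.  If a principal $T$-bundle over $B$ with finite fundamental group carries an Einstein metric of K\"ahler type, then $T$ is a circle, the Euler class is a multiple of $c_1(B)$ and the base metric is K\"ahler--Einstein.
\end{corollary}

\begin{example}
The K\"ahler hypothesis cannot be dropped.  The Aloff--Wallach spaces $\SU(3)/\U(1)_{k,l}$ are circle bundles over the flag manifold $\SU(3)/T^2$, and they all admit invariant Einstein metrics (see \cite{Wng82}).  For generic $(k,l)$ these are of the form \eqref{metric}.  According to Corollary \ref{irred}, such a metric can only be of K\"ahler type if the Euler class is a multiple of the first Chern class.  Likewise, the bi-invariant metric on the $T^2$-bundle $\SU(3)\longrightarrow\SU(3)/T^2$ is Einstein and of the form \eqref{metric}, whereas this bundle has no Einstein metric of K\"ahler type at all.
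\end{example}

\section{Homogeneous torus bundles}\label{hom}

Let $B=G/K$ be a Hermitian symmetric space of compact type, with $G$ simply connected, and let $\pg=\pg_1\oplus\dots\oplus\pg_m$ be the decomposition of its tangent space according to the irreducible factors.  If $H$ is the kernel of a surjective homomorphism $K\longrightarrow T$, then $P=G/H$ is a principal $T$-bundle over $B$ with finite fundamental group.  Its isotropy representation is
$$
\tg\oplus\pg_1\oplus\dots\oplus\pg_m,
$$
where $H$ acts trivially on $\tg$.  For most of these spaces, no hypothesis on the metric is needed besides invariance.

\begin{corollary}\label{homog}
If the $H$-modules $\pg_1,\dots,\pg_m$ are irreducible and pairwise inequivalent, then $G/H$ admits exactly one $G$-invariant Einstein metric up to scaling.
\end{corollary}

\begin{proof}
Each $\pg_i$ is irreducible of dimension at least two, so it is nontrivial.  By Schur's lemma, the subspaces $\tg,\pg_1,\dots,\pg_m$ are orthogonal for any $G$-invariant metric, which on $\pg_i$ is a multiple of the symmetric metric $g_i$.  The invariant metrics are therefore those given by \eqref{metric} and \eqref{ansatz}, where $\theta$ is the connection with horizontal space $\pg$ and $h$ is arbitrary.  The curvature of $\theta$ is a $G$-invariant $2$-form on $B$, and hence it has the form $\sum\omega_i\otimes b_i$.  The result now follows from Proposition \ref{uniq}.
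\end{proof}

The hypothesis holds for every such bundle over $\CC\PP^{n_1}\times\dots\times\CC\PP^{n_m}$ when all $n_i\geq 2$, since $H$ contains $\SU(n_1)\times\dots\times\SU(n_m)$.  Over $(\CC\PP^1)^m$, it holds when the $m$ characters by which $H$ acts on the planes $\pg_i$ are not real and no two of them are equal or conjugate.

\begin{example}
The assumption of inequivalence is needed.  On $\left(\SU(2)\times\SU(2)\right)/\Delta\U(1)$, which is a circle bundle over $\CC\PP^1\times\CC\PP^1$ diffeomorphic to $S^2\times S^3$, the modules $\pg_1$ and $\pg_2$ are equivalent.  Besides the Wang--Ziller metric, this space carries a second invariant Einstein metric, isometric to a product of round spheres (see \cite{AlkDttFrr}).  It is not of K\"ahler type, by Theorem \ref{thm}.
\end{example}

\begin{thebibliography}{MMMMM}

\bibitem[ADF96]{AlkDttFrr} {\sc D. Alekseevsky, I. Dotti, C. Ferraris}, Homogeneous Ricci positive 5-manifolds, {\it Pacific J. Math.} {\bf 175} (1996), 1-12.

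\bibitem[ADM01]{ApsDrgMrn} {\sc V. Apostolov, T. Dr\u{a}ghici, A. Moroianu}, A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues, {\it Internat. J. Math.} {\bf 12} (2001), 769-789.

\bibitem[AH15]{ApsHng} {\sc V. Apostolov, H. Huang}, A splitting theorem for extremal K\"ahler metrics, {\it J. Geom. Anal.} {\bf 25} (2015), 149-170.

\bibitem[BM87]{BndMbc} {\sc S. Bando, T. Mabuchi}, Uniqueness of Einstein K\"ahler metrics modulo connected group actions, {\it Adv. Stud. Pure Math.} {\bf 10} (1987), 11-40.

\bibitem[Ba98]{Brt} {\sc F. Barthe}, On a reverse form of the Brascamp-Lieb inequality, {\it Invent. Math.} {\bf 134} (1998), 335-361.

\bibitem[BB17]{BrmBrn} {\sc R. Berman, B. Berndtsson}, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, {\it J. Amer. Math. Soc.} {\bf 30} (2017), 1165-1196.

\bibitem[BDL20]{BrmDrvLu} {\sc R. Berman, T. Darvas, C. H. Lu}, Regularity of weak minimizers of the K-energy and applications to properness and K-stability, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 53} (2020), 267-289.

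\bibitem[Bs87]{Bss} {\sc A. Besse}, Einstein manifolds, {\it Ergeb. Math.} {\bf 10} (1987), Springer-Verlag.

\bibitem[BF25]{BttFrd} {\sc R. G. Bettiol, H. Friedman}, Counting homogeneous Einstein metrics, preprint 2025 (arXiv:2509.09830).

\bibitem[BWZ04]{BhmWngZll} {\sc C. B\"ohm, M. Wang, W. Ziller}, A variational approach for compact homogeneous Einstein manifolds, {\it Geom. Funct. Anal.} {\bf 14} (2004), 681-733.

\bibitem[CC21]{ChnChn} {\sc X. Chen, J. Cheng}, On the constant scalar curvature K\"ahler metrics (II): Existence results, {\it J. Amer. Math. Soc.} {\bf 34} (2021), 937-1009.

\bibitem[DR17]{DrvRbn} {\sc T. Darvas, Y. Rubinstein}, Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics, {\it J. Amer. Math. Soc.} {\bf 30} (2017), 347-387.

\bibitem[K63]{Kby} {\sc S. Kobayashi}, Topology of positively pinched Kaehler manifolds, {\it T\^ohoku Math. J.} {\bf 15} (1963), 121-139.

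\bibitem[KWZ26]{KrsWlfZar} {\sc A. M. Krishnan, V. P. N. Wolff, M. Zarei}, Precompactness for homogeneous Einstein metrics on torus bundles, preprint 2026 (arXiv:2606.27329).

\bibitem[Le78]{Lws} {\sc D. R. Lewis}, Finite dimensional subspaces of $L_p$, {\it Studia Math.} {\bf 63} (1978), 207-212.

\bibitem[LW17]{LuWng} {\sc P. Lu, Y. K. Wang}, Ancient solutions of the Ricci flow on bundles, {\it Adv. Math.} {\bf 318} (2017), 411-456.

\bibitem[S87]{Skg} {\sc K. Sekigawa}, On some compact Einstein almost K\"ahler manifolds, {\it J. Math. Soc. Japan} {\bf 39} (1987), 677-684.

\bibitem[W82]{Wng82} {\sc M. Wang}, Some examples of homogeneous Einstein manifolds in dimension seven, {\it Duke Math. J.} {\bf 49} (1982), 23-28.

\bibitem[W99]{Wng} {\sc M. Wang}, Einstein metrics from symmetry and bundle constructions, {\it Surv. Differ. Geom.} {\bf 6} (1999), 287-325.

\bibitem[WZ90]{WngZll} {\sc M. Wang, W. Ziller}, Einstein metrics on principal torus bundles, {\it J. Differential Geom.} {\bf 31} (1990), 215-248.

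\end{thebibliography}

\end{document}
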